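\documentclass{elsart}

\usepackage{amssymb}
\usepackage[french,english]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition\rm}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\osc}{{\mathrm{osc}}}

\begin{document}
\centerline{Combinatorics/Number Theory}
\begin{frontmatter}

\title{A sharp relation between height, dimension and factorizations
of families of integral factorial ratios}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\selectlanguage{english}
We show that a family of integral factorial ratios of height $D$ has
dimension at most $2D$, and that it splits into integral families as soon
as its dimension exceeds $D+1$. Both bounds are sharp. This answers a
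question of Soundararajan, whose bound was $3D^2-1$. We also construct
integral ratios of height $D$ with at least $cD^2$ factorials.

\vskip 0.5\baselineskip

\selectlanguage{french}
\noindent{\bf R\'esum\'e} \vskip 0.5\baselineskip \noindent
Nous montrons qu'une famille de quotients entiers de factorielles de
hauteur $D$ est de dimension au plus $2D$, et qu'elle se d\'ecompose en
familles enti\`eres d\`es que sa dimension d\'epasse $D+1$. Ces deux bornes
sont optimales. Ceci r\'epond \`a une question de Soundararajan, dont la
borne \'etait $3D^2-1$. Nous construisons aussi des quotients entiers de
hauteur $D$ comportant au moins $cD^2$ factorielles.
\end{abstract}

\end{frontmatter}

\selectlanguage{english}

\section{Introduction}
The study of quotients of factorials which are integers goes back to
Chebyshev, Catalan and Landau. An {\em integral factorial ratio} is a point
$(a_1,\ldots,a_K;b_1,\ldots,b_L)$ with positive integer coordinates, such
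that $\sum a_i=\sum b_j$, $a_i\neq b_j$ for all $i,j$, and
\[
\frac{(a_1n)!\cdots(a_Kn)!}{(b_1n)!\cdots(b_Ln)!}\in\Z
\qquad\mbox{for all } n\ge1 .
\]
Its {\em height} is $D=L-K$ and its {\em length} is $K+L$. By Landau's
criterion \cite{Lan}, the integrality condition is equivalent to
\begin{equation}\label{eq:landau}
\sum_{i=1}^K\lfloor a_it\rfloor-\sum_{j=1}^L\lfloor b_jt\rfloor\ge0
\qquad\mbox{for all } t\in\R .
\end{equation}

The ratios of height one were classified by Bober \cite{B1}. Apart from the
multiples of $52$ sporadic points, and up to the order of the coordinates,
they are the points of the three planes
\begin{equation}\label{eq:planes}
(a+b;\,a,b),\qquad (2a,2b;\,a,b,a+b),\qquad (2a,b;\,a,2b,a-b).
\end{equation}
No classification is known for $D\ge2$. Bell and Bober \cite{BB} proved
Borisov's conjecture \cite{Bo} that the length is bounded in terms of $D$,
and Bober \cite{B2} showed that the ratios of a given height form finitely
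many linear families. Soundararajan \cite[Th.~1.2]{S1} proved that the
length and the dimension $r$ of such a family satisfy
\begin{equation}\label{eq:sound}
K+L\ll D^2(\log\log(D+2))^2,\qquad r\le 3D^2-1 .
\end{equation}
To our knowledge these are the best bounds so far. He asked about the true
size of $r$, suggesting that it might be linear in $D$.

The purpose of this note is to settle this question.
Theorem~\ref{thm:main} states that $r\le 2D$, with equality only for the
products of $D$ of the planes (\ref{eq:planes}). More precisely, every
family is a product of at least $r-D$ families {\em which are themselves
integral}. In particular the irreducible ratios studied in \cite{S2} depend
on at most $D+1$ parameters (Corollary~\ref{cor:subspaces}).

Our factorization has an analogue in the note of Dickenstein, Nill and Vergne \cite{DNV}.
They combine finite differences with reciprocity to explain why a smooth
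$n$-dimensional lattice polytope is dual defective, and hence has a Cayley
structure, when its dilates up to $\frac n2+1$ have no interior lattice
points \cite{DN}. By Gale duality, an integral family defines a lattice
polytope of dimension $n=K+L-r-1$ whose first dilate with an interior
lattice point is the $K$-th (cf.\ \cite{Bo,RV}). Their hypothesis then reads
$r\ge D+2$. Their identity cannot be applied as it stands, because these
polytopes need not be simple. Moreover, a Cayley structure, such as those
given by \cite{FI} for singular defective varieties, only splits the ratio
into factors with $\sum a_i=\sum b_j$, which need not be integral. We
also use a form of reciprocity and finite
differences, but we apply them to the ratio
itself in place of the Ehrhart polynomial.

Section~\ref{sec:operator} contains the general statement,
Theorem~\ref{thm:operator}, on difference operators with constant
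coefficients which annihilate a product of Gamma functions. The essential
operators turn out to be discriminants, in the parametrization of Horn and
Kapranov \cite{Kap}. The proofs are elementary and make no use of the
polytope.

In Section~\ref{sec:ratios} we obtain the factorization from an operator
which involves as few directions as possible.

The last section shows that the length, unlike the dimension, is not linear
in $D$. The exponent $2$ in the first bound of (\ref{eq:sound}) is optimal.
We do not know whether the factor $(\log\log D)^2$ is needed.

\section{A difference operator}\label{sec:operator}

Put $\psi(t)=\frac12-\{t\}$, where $\{t\}=t-\lfloor t\rfloor$. Reciprocity
takes the form $\psi(-t)=-\psi(t)$ for $t\notin\Z$.

\begin{definition}\label{def:system}
A {\em system} of rank $q\ge1$ is a finite list of affine forms
$\ell_i=\lambda_i+\gamma_i$ on $\R^q$, where $0<\gamma_i<1$ and the
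$\lambda_i$ are nonzero linear forms with integer coefficients, which span
the dual space and satisfy $\sum_i\lambda_i=0$. We attach to it the
functions
\[
F(x)=\sum_i\psi(\ell_i(x))\quad(x\in\R^q),\qquad
u(s)=\prod_i\Gamma(\ell_i(s))\quad(s\in\C^q).
\]
\end{definition}

A point $x$ is {\em regular} if no $\ell_i(x)$ is an integer. On regular
points $F$ is locally constant and takes finitely many values. We write
$\osc(F)$ for the difference between the largest and the smallest.

For $m\in\Z^q$ let $(\tau^mv)(s)=v(s+m)$. Then
\begin{equation}\label{eq:shift}
P_m\,\tau^mu=Q_m\,u,
\end{equation}
where
\[
P_m=\prod_i\ \prod_{\lambda_i(m)\le k<0}(\ell_i+k),\qquad
Q_m=\prod_i\ \prod_{0\le k<\lambda_i(m)}(\ell_i+k).
\]
These two polynomials have the same degree, since $\sum_i\lambda_i=0$. We
denote their leading forms by $\bar P_m$ and $\bar Q_m$.

A Laurent polynomial $f=\sum c_mz^m\in\C[z_1^{\pm1},\ldots,z_q^{\pm1}]$ acts
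on the space $\C(s)u$ as the operator $\sum c_m\tau^m$. We call $f$ a
{\em recurrence} of the system if $f\neq0$ and $fu=0$. We say that $f$ is
{\em flat} if its exponents lie in an affine hyperplane. Here are three
systems to keep in mind.

\medskip

{\bf Example 1.} Take the forms $s_1+\frac13$, $s_2+\frac13$,
$\frac13-s_1-s_2$. Then $F=\pm\frac12$ and $F(0)=\frac12$. The recurrence
$1+z_1+z_2$ is a form of Pascal's rule.

\medskip

{\bf Example 2.} Take $2s_1+\frac12$, $2s_2+\frac12$, $\frac14-s_1$,
$\frac14-s_2$, $\frac12-s_1-s_2$. Again $F=\pm\frac12$ and $F(0)=\frac12$.
The recurrence $z_1+z_2-4$ is the classical one for the numbers
$\frac{(2a)!\,(2b)!}{a!\,b!\,(a+b)!}$.

\medskip

{\bf Example 3.} Take $2s+\frac12$, $\frac14-s$, $\frac14-s$, so that
$\osc(F)=q=1$. For $m\ge1$ the function $\tau^mu/u$ has a pole at
$\frac14-m$, while $\tau^ku/u$ has none there for $0\le k<m$. Hence there is
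no recurrence.

\begin{theorem}\label{thm:operator}
Consider a system of rank $q$.

{\rm (i)} If $\osc(F)<q$, then the system has a recurrence.

{\rm (ii)} If the system has a recurrence, but no flat recurrence, then
$\frac{q-1}2-F(0)$ is a non negative integer.
\end{theorem}

We need two lemmas. The first is a Gale dual form of a known consequence of
the Dehn-Sommerville relations: the $h$-vector of a triangulated ball without
small interior faces ends with zeros (see \cite[Ch.~II]{St}, and \cite{NPS}
for ideals of this kind). We give a direct proof.

\begin{lemma}\label{lem:monomials}
Let $y_1,\ldots,y_n$ be linear forms on $\R^q$ which span the dual space,
and let $\omega$ be a linear form which is not in the span of fewer than $q$
of them. Put $J(v)=\{i: y_i(v)>0\}$ and $d=\max_v|J(v)|$. Let $\mathcal I$
be the ideal of polynomial functions generated by the products
$\prod_{i\in J(v)}y_i$ with $\omega(v)>0$. Then $\mathcal I$ contains every
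monomial $y^\alpha=y_1^{\alpha_1}\cdots y_n^{\alpha_n}$ of degree $e>d-q$.
\end{lemma}

{\it Proof.} For an exponent $\alpha$ with support $J$, consider the
polyhedron
\[
\Pi_\alpha=\{v\in\R^q: y_i(v)\le1 \mbox{ for all } i\notin J\},
\]
which contains $0$. If $\omega$ is not bounded above on $\Pi_\alpha$, there
is $v$ with $\omega(v)>0$ and $J(v)\subset J$, so $y^\alpha\in\mathcal I$.
Otherwise $\omega$ attains its maximum at some point $v$. By linear
programming duality, $\omega$ is then a positive combination of independent
forms $y_i$, $i\in\beta$, where $\beta\cap J=\emptyset$ and $y_i(v)=1$ for
$i\in\beta$. The hypothesis on $\omega$ gives $|\beta|=q$, and so the point
$v$ is unique.

Suppose that some monomials of degree $e$ are not in $\mathcal I$. Among
them choose $y^\alpha$ such that $\omega(v)$ is largest and, subject to
this, such that the number of inequalities of $\Pi_\alpha$ which are
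equalities at $v$ is smallest. There is $j\in J$ with $\alpha_j\ge2$ or
$y_j(v)\le0$, for otherwise $J(v)$ would contain the $e+q>d$ elements of
$J\cup\beta$. Expanding $y_j$ in the basis $\beta$, we find $i\in\beta$ such
that $y^{\alpha'}=y^\alpha y_i/y_j$ is not in $\mathcal I$. We pass from
$\Pi_\alpha$ to $\Pi_{\alpha'}$ by removing the inequality $y_i\le1$ and, if
$\alpha_j=1$, adding the inequality $y_j\le1$, which is strict at $v$. Thus
$v\in\Pi_{\alpha'}$. By the choice of $\alpha$, the point $v$ maximizes
$\omega$ on $\Pi_{\alpha'}$. It does so with one equality less, a
contradiction. \hfill$\square$

\medskip

The second lemma is an instance of the simplicity of minimal hypergeometric
modules (cf.\ \cite{LS,MV}). With $\theta_j=z_j\,\partial/\partial z_j$, we
have the identity of operators
\begin{equation}\label{eq:comm}
f^k s_j=s_jf^k+k\,(\theta_jf)\,f^{k-1}.
\end{equation}

\begin{lemma}\label{lem:simple}
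If $f$ annihilates a nonzero element of $\C(s)u$, then a power of $f$
annihilates $u$.
\end{lemma}

{\it Proof.} Let $\mathcal N\subset\C(s)u$ be the space of elements
annihilated by some power of $f$. It is stable under the $\tau^m$ and, by
(\ref{eq:comm}), under $\C[s]$. So
$\mathcal J=\{g\in\C[s]: gu\in\mathcal N\}$ is a nonzero ideal. Fix $g\neq0$
in $\mathcal J$. By (\ref{eq:shift}), $g(s+m)Q_m(s)\in\mathcal J$ for all
$m$.

Let $p\in\C^q$, and let $I$ be the set of $i$ such that $\ell_i(p)$ is an
integer $\le0$. As $\gamma_i>0$, the open cone defined by $\lambda_i<0$,
$i\in I$, contains ${\rm Re}\,p$. Its lattice points $m$ are therefore
Zariski dense, and they satisfy $Q_m(p)\neq0$. For one of them
$g(p+m)\neq0$. Hence $\mathcal J$ has no zero, and $1\in\mathcal J$.
\hfill$\square$

\medskip

{\it Proof of Theorem~\ref{thm:operator}\,(i).} Fix a linear form $\omega$
on $\R^q$ whose coefficients are linearly independent over $\Q$. For
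$x\in\R^q$ put
\[
u_x(s)=\prod_i\Gamma\big(\ell_i(s)-\lfloor\ell_i(x)\rfloor\big)\in\C(s)u .
\]
Then $u_0=u$ and $u_{x-m}=\tau^mu_x$. We first show that for every $t\in\R$,
\begin{equation}\label{eq:far}
u\in\sum_{\omega(x)\le-t}\C[s]\,u_x .
\end{equation}
It is enough to prove this after localizing $\C[s]$ at a point $p\in\C^q$.
Let $p'={\rm Re}\,p$, $I=\{i:\ell_i(p)\in\Z\}$ and $y_i=\lambda_i(s-p)$. The
$i$-th factor of $u_x$ has a pole at $p$ exactly when $i\in I$ and
$\lambda_i(p'-x)\le0$. Since $\Gamma$ has simple poles and no zeros, $u_x/u$
is the product of a unit of the local ring and of $Y_x/Y_0$, where
\[
Y_x=\prod_{i\in I,\ \lambda_i(p'-x)>0}y_i .
\]
If $\omega(v)>0$ and $T$ is large, the point $x=p'-Tv$ satisfies
$\omega(x)\le-t$. So it suffices to show that $Y_0$ lies in the ideal
generated by the products $\prod_{i\in I,\,\lambda_i(v)>0}y_i$ with
$\omega(v)>0$.

If the $\lambda_i$, $i\in I$, do not span, they vanish at some $v\in\Z^q$
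with $\omega(v)>0$, and this ideal contains $1$. If they span, then $p$ is
real. Let $n(v)$ be the number of $i\in I$ with $\lambda_i(v)>0$. When none
of these forms vanishes at $v$, we have $n(v)+n(-v)=|I|$ and, for small
$\varepsilon>0$,
\[
n(v)-n(-v)=F(p+\varepsilon v)-F(p-\varepsilon v).
\]
Hence $n(v)$ is within $\frac12\osc(F)<\frac q2$ of $\frac12|I|$. The
maximum $d$ of $n(v)$ is attained at such a vector. The vector $p$ is also
of this kind, since $\gamma_i\notin\Z$. Thus $\deg Y_0=n(p)>d-q$, and
Lemma~\ref{lem:monomials} gives (\ref{eq:far}).

Next we work in the vector space
$\mathcal V=\C(z)\otimes_{\C[z^{\pm1}]}\C(s)u$. We have to show that the
image of $u$ in $\mathcal V$ is zero. Give $\C(z)$ the valuation which takes
the value $\min\{\omega(m):c_m\neq0\}$ on $\sum c_mz^m$. Let $\mathcal O$ be
its valuation ring and $\mathfrak m$ the maximal ideal.

Fix $x$, and let $\Lambda_k\subset\mathcal V$ be the $\mathcal O$-module
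generated by the $gu_x$ with $g\in\C[s]$, $\deg g\le k$. As in
(\ref{eq:shift}), for each $m$ we have $P\tau^mu_x=Qu_x$, where $P$ and $Q$
have leading forms $\bar P_m$ and $\bar Q_m$. Therefore, for $g\in\C[s]$,
\begin{equation}\label{eq:reduce}
g\,Q\,u_x=\tau^m\big(g(s-m)P(s-m)\,u_x\big).
\end{equation}
The forms $\bar Q_m$ with $\omega(m)>0$ have no common zero $\xi\neq0$.
Indeed, the $\lambda_i$ vanishing at $\xi$ also vanish at some $m\in\Z^q$
with $\omega(m)>0$, and then $\bar Q_m(\xi)\neq0$. So the ideal of these
forms contains all homogeneous polynomials of large degree $k$. For such
$k$, Equation~(\ref{eq:reduce}) gives
$\Lambda_k=\Lambda_{k-1}+\mathfrak m\Lambda_k$, and
$\Lambda_k=\Lambda_{k-1}$ by Nakayama's lemma.

There are only finitely many functions $u_x$ with $x\in[0,1)^q$. The
$\mathcal O$-module $\Lambda\subset\mathcal V$ generated by the
corresponding spaces $\C[s]u_x$ is thus finitely generated. In a basis of
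its $\C(z)$-span, the coordinates of its elements have valuations bounded
below. But by (\ref{eq:far}) and the relation
$\C[s]u_{x-m}=\tau^m(\C[s]u_x)$, the image of $u$ lies in $z^m\Lambda$ with
$\omega(m)$ arbitrarily large. So this image is zero. \hfill$\square$

\medskip

{\it Proof of Theorem~\ref{thm:operator}\,(ii).} Some irreducible factor
$f=\sum c_mz^m$ of a recurrence annihilates a nonzero element of $\C(s)u$.
By Lemma~\ref{lem:simple} there is a smallest $k\ge1$ with $f^ku=0$. As
$f^k$ is not flat, neither is $f$. Write
\[
v=f^{k-1}u=\phi\,u,\qquad \phi\in\C(s),\quad\phi\neq0 .
\]
By (\ref{eq:shift}), $\deg\phi\le0$, where the degree of a rational function
is that of its numerator minus that of its denominator.

Every Laurent polynomial $g$ with $gv=0$ is divisible by $f$. Otherwise the
ideal $(f,g)$ would contain a nonzero element not involving $z_q$, and a
power of it would be a flat recurrence by Lemma~\ref{lem:simple}.

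We now identify the hypersurface $Z=\{f=0\}\subset(\C^*)^q$, by the usual
computation of symbols. Put
$\xi(z)=(\theta_1f,\ldots,\theta_qf)=\sum c_mz^m\,m$. If $f^kw=0$, then
(\ref{eq:comm}) gives $f^{k+1}s_jw=0$ and $f^ks_jw=k(\theta_jf)f^{k-1}w$. By
induction, for $G\in\C[s]$ of degree $e$ with leading form $\bar G$,
\[
f^{k-1+e}(Gw)=\frac{(k-1+e)!}{(k-1)!}\ \bar G(\xi)\,f^{k-1}w .
\]
Applying this to both sides of (\ref{eq:shift}), we find that
$\bar P_m(\xi)z^m-\bar Q_m(\xi)$ annihilates $v$, so it vanishes on $Z$. On
the other hand, $\lambda_i(\xi)=\sum c_m\lambda_i(m)z^m$ does not vanish
identically on $Z$. If it did, it would be a multiple of $f$, hence a
constant multiple by comparison of Newton polytopes, and $f$ would be flat.
Thus $z=H(\xi(z))$ for generic $z\in Z$, where the Horn map $H$ is defined by
\[
H(s)^m=\prod_i\lambda_i(s)^{\lambda_i(m)}\qquad(m\in\Z^q).
\]
Since $H$ is homogeneous of degree $0$, the closure of its image is
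irreducible of dimension at most $q-1$. It is therefore equal to $Z$. The
derivative of $H^m$ in the direction $m'$ is $H^mA_s(m,m')$, where
\[
A_s(m,m')=\sum_i\frac{\lambda_i(m)\lambda_i(m')}{\lambda_i(s)} .
\]
So for generic $s$ the symmetric form $A_s$ has rank $q-1$, and its kernel
is the line $\C s$.

Consider the rational vector field $X(s)=\xi(H(s))=\sum c_mH(s)^m\,m$, which
is not identically zero. Differentiating $f(H(s))=0$ gives $A_s(X,\cdot)=0$.
Hence $X=\chi(s)\,s$, with $\chi\neq0$ homogeneous of degree $-1$. Computing
the divergence of $X$ from both expressions, we get
\begin{equation}\label{eq:div}
\sum_mc_mH(s)^mA_s(m,m)=(q-1)\,\chi(s).
\end{equation}

Finally we expand the relation $fv=0$ at infinity. For $n\in\Z$, we have the
expansion of rational functions
\[
\frac{\Gamma(y+\gamma+n)}{\Gamma(y+\gamma)}
=y^n\Big(1+\frac{\frac12n^2+(\gamma-\frac12)n}{y}+O(y^{-2})\Big).
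\]
Let $\bar\phi$ be the leading homogeneous part of $\phi$. For generic $s$
and $T\to\infty$, it follows that
\[
\frac{v(Ts+m)}{v(Ts)}=H(s)^m\Big(1+\frac{B_m(s)}T+O(T^{-2})\Big),
\]
with
\[
B_m(s)=\frac12A_s(m,m)
+\sum_i\Big(\gamma_i-\frac12\Big)\frac{\lambda_i(m)}{\lambda_i(s)}
+\frac{\partial_m\bar\phi(s)}{\bar\phi(s)} .
\]
Thus $\sum c_mH^mB_m=0$. The last two terms of $B_m$ are linear in $m$.
Using (\ref{eq:div}), the equality $X=\chi s$ and Euler's identity, we obtain
\[
\chi\cdot\Big(\frac{q-1}2-F(0)+\deg\phi\Big)=0 .
\]
So $\frac{q-1}2-F(0)=-\deg\phi$ is a non negative integer. \hfill$\square$

\section{An application to factorial ratios}\label{sec:ratios}

Let $N=K+L$. By a {\em family} of height $D=L-K$ we mean a rational linear
subspace $V$ of the hyperplane $\sum a_i=\sum b_j$ of $\R^N$, which contains
a point with positive integer coordinates and $a_i\neq b_j$ for all $i,j$.
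It is {\em integral} if $\prod a_i!/\prod b_j!$ is an integer at all points
of $V$ with positive integer coordinates. The {\em irreducible} ratios are
those which are not the product of two integral ratios of smaller height.

Let $\lambda_1,\ldots,\lambda_N$ be the linear forms
$a_1,\ldots,a_K,-b_1,\ldots,-b_L$ on $V$. They are nonzero, they span the
dual of $V$, and their sum is zero. Call $x\in V$ regular if it has no
integer coordinate. For $I\subset\{1,\ldots,N\}$, let $V_I$ be the
projection of $V$ on the coordinates in $I$, and put
\[
F_I(x)=\sum_{i\in I}\psi(\lambda_i(x)),\qquad F=F_{\{1,\ldots,N\}} .
\]
On regular points $F$ is odd, locally constant and periodic under
$V\cap\Z^N$. When $x=t\,(a;b)$ is regular, the left hand side of
(\ref{eq:landau}) equals $\frac D2+F(x)$. The positive rational points of
$V$ are dense modulo $V\cap\Z^N$, and the left hand side of
(\ref{eq:landau}) is right continuous in $t$. So Landau's criterion and
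reciprocity give
\begin{equation}\label{eq:criterion}
V\mbox{ is integral}\quad\Longleftrightarrow\quad
|F(x)|\le D/2\ \mbox{ for all regular } x\in V .
\end{equation}
If $a_i\neq b_j$ for all $i,j$, the left hand side of (\ref{eq:landau})
jumps at the inverse of the largest coordinate. Thus $F$ is not constant,
and an integral family has height at least $1$.

\begin{theorem}\label{thm:main}
Let $V$ be an integral family of dimension $r$ and height $D$. There is a
partition $\{1,\ldots,N\}=I_1\cup\cdots\cup I_t$ such that each $V_{I_j}$ is
an integral family, whose dimension $r_j$ and height $D_j$ satisfy
\[
r_j\le D_j+1 .
\]
We have $r-D\le t\le D$, and in particular
\[
r\le 2D .
\]
Equality holds if and only if, up to the order of the coordinates, $V$ is a
direct product of $D$ planes of the list {\rm(\ref{eq:planes})}.
\end{theorem}

We deduce this from Theorem~\ref{thm:operator}. The main step is to show
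that, {\em if $r\ge D+2$, there is a partition into two nonempty sets $I,J$
such that $V_I$ and $V_J$ are integral families.}

Call $x\in V$ generic if its coordinates in a rational basis of $V$ are
algebraically independent over $\Q$. Generic points are regular and dense.
Let $E\neq0$ be a rational subspace of $V$, with the lattice $E\cap\Z^N$.
For generic $x$, the forms
\[
\lambda_i|_E+\{\lambda_i(x)\},\qquad\mbox{for the $i$ with }
\lambda_i|_E\neq0,
\]
make up a system $\Sigma(x,E)$ of rank $\dim E$. Its step function is
$s\mapsto F(x+s)$ up to an additive constant, so its oscillation is at most
$D$ by (\ref{eq:criterion}).

The existence of a recurrence for $\Sigma(x,E)$ does not depend on the
generic point $x$. Indeed, a recurrence is a linear relation between the
rational functions $\tau^mu/u$, so it can be chosen with coefficients in the
field $\Q(x)$. For another generic point $x'$, the isomorphism
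$\Q(x)\to\Q(x')$ turns it into a nonzero Laurent polynomial which
annihilates
\[
\prod_{\lambda_i|_E\neq0}
\Gamma\big(\lambda_i(s)+\lambda_i(x')-\lfloor\lambda_i(x)\rfloor\big).
\]
By Lemma~\ref{lem:simple}, a power of this polynomial is a recurrence for
$\Sigma(x',E)$. In this situation we say that $E$ is {\em recurrent}.

The kernel of $\lambda_1$ has dimension $r-1>D$, so it is recurrent by
Theorem~\ref{thm:operator}\,(i). Let $E$ be a minimal recurrent subspace of
this kernel and $q=\dim E$. Let $I$ be the set of $i$ with
$\lambda_i|_E\neq0$, and $J$ its complement. Then $1\in J$, and
$I\neq\emptyset$ because the $\lambda_i$ span.

The system $\Sigma(x,E)$ has no flat recurrence. This is clear if $q=1$. If
$q\ge2$, after multiplication by a monomial such a recurrence would have its
exponents in a rational linear hyperplane $E'\subset E$. Restricting $s$ to
$E'$, we would get a recurrence for $\Sigma(x,E')$, contrary to minimality.
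So Theorem~\ref{thm:operator}\,(ii) shows that $\frac{q-1}2-F_I(x)$ is a non
negative integer for every generic $x$. In particular
$\sum_{i\in I}\lambda_i(x)$ is rational, which forces
\[
\sum_{i\in I}\lambda_i=\sum_{i\in J}\lambda_i=0 .
\]
Hence $V_I$ and $V_J$ are families, whose heights satisfy $D_I+D_J=D$. The
functions $F_I$ and $F_J$ are odd and locally constant on regular points,
and at all these points
\begin{equation}\label{eq:FI}
|F_I|\le\frac{q-1}2 .
\end{equation}

For generic $x$, the function $F_I$ takes the value $\frac{q-1}2$ at some
regular point of $x+E$. For $q=1$ this follows from (\ref{eq:FI}). For
$q\ge2$, take a rational hyperplane $E'\subset E$. It is not recurrent, so
by Theorem~\ref{thm:operator}\,(i) the oscillation of $F_I$ on $x+E'$ is at
least $q-1$, and we conclude by (\ref{eq:FI}). Now $F_J$ is constant on
$x+E$, and $F_I+F_J\le D/2$. By density and reciprocity, it follows that at
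all regular points
\begin{equation}\label{eq:FJ}
|F_J|\le\frac{D-q+1}2 .
\end{equation}
At a point with small positive coordinates, $F_I=-D_I/2$ and $F_J=-D_J/2$.
So $D_I\le q-1$ and $D_J\le D-q+1$, and both are equalities as $D_I+D_J=D$.
By (\ref{eq:criterion}), (\ref{eq:FI}) and (\ref{eq:FJ}), the families $V_I$
and $V_J$ are integral. This proves the main step.

Repeating it, we reach a partition with $r_j\le D_j+1$ for all $j$. We have
$\sum D_j=D$, $D_j\ge1$ and $V\subset\prod V_{I_j}$. Therefore
\[
r\le\sum_{j=1}^t r_j\le D+t\le 2D .
\]
If $r=2D$, then $V=\prod V_{I_j}$, and each factor is a plane of height one.
Such a plane contains infinitely many non proportional integral ratios, so
it is one of the planes (\ref{eq:planes}) by the classification of
\cite{B1}. Conversely, a product of $D$ of these planes is an integral
family of height $D$ and dimension $2D$. \hfill$\square$

\medskip

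The bound $r_j\le D_j+1$ cannot be lowered. The multinomial coefficients
$(b_1+\cdots+b_{D+1};\,b_1,\ldots,b_{D+1})$ form a family of height $D$ and
dimension $D+1$ which admits no proper partition into families.

\begin{corollary}\label{cor:subspaces}
The integral factorial ratios of height $D$ lie on finitely many linear
subspaces of dimension at most $2D$, and $2D$ cannot be replaced by a
smaller number. The irreducible ones lie on finitely many linear subspaces
of dimension at most $D+1$.
\end{corollary}

Indeed, by (\ref{eq:sound}) we may fix $K$ and $L$. Let us recall why
finitely many integral families contain all the ratios \cite{B2}. By a
theorem of Lawrence \cite{Law}, among the closed subgroups of $(\R/\Z)^N$
which avoid a given open set there are finitely many maximal ones, and each
of the others lies in one of these. Take the open set of points with nonzero
coordinates where $|\sum\psi(a_i)-\sum\psi(b_j)|>D/2$. By
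(\ref{eq:criterion}), the line through an integral ratio projects to a
closed subgroup avoiding this set. So the line lies in the intersection of
the hyperplane $\sum a_i=\sum b_j$ with the Lie algebra of one of the
maximal subgroups. By (\ref{eq:criterion}) again, this intersection is an
integral family.

We now apply Theorem~\ref{thm:main}. These families have dimension at most
$2D$, and those of dimension at least $D+2$ contain no irreducible ratio.
Lastly, the products of $D$ binomial coefficients are Zariski dense in a
subspace of dimension $2D$. \hfill$\square$

\section{A lower bound for the length}\label{sec:length}

\begin{theorem}\label{thm:length}
There is $c>0$ such that, for every $D\ge1$, some integral factorial ratio
of height $D$ has length at least $cD^2$.
\end{theorem}

We may assume that $D$ is large. We first build a long step function with
small values, by chaining and the partial colouring method of Gluskin and
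Giannopoulos \cite{Gl,Gi}. We then make it non negative by means of a
multinomial coefficient.

Let $n$ be large. For $0\le x<1$ put
\[
v(x)=(\{x\},\{2x\},\ldots,\{nx\}),\qquad
T(x)=\sum_{a=1}^n\big(ax+\lfloor ax\rfloor\big).
\]
Then $0\le T<2n^2$, and $\|v(x)-v(x')\|^2\le|T(x)-T(x')|$ for the Euclidean
norm. For $k\ge0$, the value of $\lfloor4^kT(x)/n\rfloor$ divides $[0,1)$
into at most $2n4^k$ classes, and these partitions are nested. Choose a
point in each class, let $v_k(x)$ be the value of $v$ at the point chosen in
the class of $x$, and put $v_{-1}=0$. Then $v=\sum_{k\ge0}(v_k-v_{k-1})$.
The $k$-th term takes its values in a set $W_k$ of at most $2n4^k$ vectors,
of norm at most $2^{1-k}\sqrt n$.

Let $\mathcal C$ be the symmetric convex set of $y\in\R^n$ such that
$|\langle y,w\rangle|\le A(k+1)\|w\|$ for all $k$ and all $w\in W_k$. On
$\mathcal C$ we have $|\langle y,v(x)\rangle|\le8A\sqrt n$ for all $x$. By
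\v{S}id\'ak's inequality \cite{Si}, the standard Gaussian measure $\mu$ of
an intersection of symmetric slabs is at least the product of their
measures. Hence, for a suitable absolute constant $A\ge1$,
\[
\mu(\mathcal C)\ge\prod_{k\ge0}\big(1-2e^{-A^2(k+1)^2/2}\big)^{2n4^k}
\ge e^{-n/8}.
\]
By symmetry, $\mu(\mathcal C+y)\ge e^{-\|y\|^2/2}\mu(\mathcal C)$. So some
point belongs to $\mathcal C+y$ for at least $2^ne^{-n/4}$ vectors
$y\in\{\pm\frac12\}^n$. At least $2^ne^{-n/4}/n^3$ of them have the same
values of $\sum y_a$ and of $\sum ay_a$. By Hoeffding's inequality, at most
$2^ne^{-0.32n}$ vectors differ from a given one in at most $n/10$ places.
Taking a difference, we find $\epsilon\in2\mathcal C\cap\{0,\pm1\}^n$ with
more than $n/10$ nonzero entries and $\sum\epsilon_a=\sum a\epsilon_a=0$.
The function
\[
g(x)=\sum_{a=1}^n\epsilon_a\lfloor ax\rfloor
\]
has period $1$ and equals $-\langle\epsilon,v(x)\rangle$ on $[0,1)$. It
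satisfies $|g|\le16A\sqrt n$, and it vanishes for $|x|<1/n$.

Now take $n=\lfloor(D/(1000A))^2\rfloor$, so that $|g|\le0.016\,D$. Choose
$c_0,\ldots,c_D$ independently and uniformly in $\{1,\ldots,n\}$, and put
$\Phi(x)=\frac1{D+1}\sum_j\cos2\pi c_jx$. For $x\in[\frac1n,1-\frac1n]$, the
expectation of $\Phi(x)$ is at most $1/(n\sin\pi x)\le\frac12$. By
Hoeffding's inequality, $\Phi(x)>0.7$ with probability at most $e^{-D/50}$.
As $100n\,e^{-D/50}<1$, we can fix the $c_j$ so that $\Phi\le0.7$ at all
multiples of $\frac1{100n}$ in this interval. Since $|\Phi'|\le2\pi n$, we
get $\Phi\le0.8$ on the whole interval. The function
\[
G(x)=\Big\lfloor\sum_jc_jx\Big\rfloor-\sum_j\lfloor c_jx\rfloor
=\Big\lfloor\sum_j\{c_jx\}\Big\rfloor
\]
is non negative. From $2\pi\{y\}\ge1-\cos2\pi y$ we get
$G\ge\frac D{32}-1\ge|g|$ on $[\frac1n,1-\frac1n]$.

Thus $g+G\ge0$ everywhere. This is the criterion (\ref{eq:landau}) for the
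ratio whose numerator has the entries $\sum c_j$ and the $a$ with
$\epsilon_a=1$, and whose denominator has the entries $c_j$ and the $a$ with
$\epsilon_a=-1$. Its height is $D$. After cancelling equal entries, at least
$n/10-(D+2)\ge cD^2$ entries remain. \hfill$\square$

\end{document}
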